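\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{SEP}{(SEP)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}

\title[Skorokhod Embeddings for General Markov Processes]{Skorokhod Embeddings and Poisson Equations\\ for General Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real L\'evy process and two smooth, strictly positive densities, D\"oring, Gonon, Pr\"omel and Reichmann characterized the existence of a finite mean Skorokhod embedding by a Poisson equation and found a formula for the stopping time. They expected similar results for other Markov processes. We prove the characterization and the formula for every Borel right process and every pair of probability measures, without assuming transience, duality or absolute continuity. The formula gives a non-randomized stopping time whenever the initial law charges no semipolar set, and this condition is sharp. Otherwise one uniform random variable enters, at time zero.\\
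For L\'evy processes in $\R^d$ we also settle the remaining case. This gives necessary and sufficient conditions for a non-randomized finite mean embedding with no assumption on the two measures.
\end{abstract}

\maketitle

\noindent\textbf{Key words and phrases:} additive functional, L\'evy process, Poisson equation, right process, semipolar set, Skorokhod embedding problem.\\
\textbf{MSC 2020 Classification:} 60G40, 60J40, 60J55, 60G51.

\section{Introduction and Main Results}

Skorokhod \cite{Sko65} showed that every centered law with finite variance is the law of a Brownian motion at an integrable stopping time. The many later constructions are surveyed in \cite{Obl04}. We study the same question for a Markov process $X$ with state space $E$ and probability measures $\mu_0,\mu_1$ on $E$:

\begin{SEP}
Given $X_0\sim\mu_0$, stop $X$ at an integrable stopping time $\tau$ of its augmented natural filtration in such a way that $X_\tau\sim\mu_1$.
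\end{SEP}

Throughout, $X$ is a Borel right process with infinite lifetime; a cemetery may be added as an ordinary absorbing state. This covers all Feller and Hunt processes. A \emph{randomized} stopping time may also use an independent variable $u$, uniform on $[0,1)$ and known at time zero. We call a randomized stopping time $T$ an \emph{embedding} if $\E^{\mu_0}[T]<\infty$ and $X_T\sim\mu_1$. The solutions of (SEP) are thus the non-randomized embeddings.\smallskip

Rost \cite{Ros71} described the laws that can be reached by randomized stopping times. Falkner and Fitzsimmons \cite{FF91} did so for non-randomized times, when $X$ is transient and its semipolar sets are polar. Gassiat, Oberhauser and Zou \cite{GOZ21} obtained Root's barrier from a free boundary problem, for transient processes in duality with absolutely continuous semigroups and for $\mu_1$ charging no semipolar set. These results do not require a finite mean, and they do not give the stopping time in closed form. Bertoin and Le Jan \cite{BL92} found an explicit solution for Hunt processes started at a regular recurrent point.\smallskip

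Our starting point is the main theorem of D\"oring, Gonon, Pr\"omel and Reichmann \cite[Theorem~1.1]{DGPR19}. It concerns a real L\'evy process with generator $\mathcal A$ and strictly positive, sufficiently smooth densities $h_0,h_1$. In that setting (SEP) is solvable exactly when Fourier inversion yields a non-negative integrable solution $H$ of $\mathcal A^*H=h_1-h_0$. A solution is then
\begin{equation}\label{eq:DGPR}
 \tau=\inf\Big\{t<\rho:\int_0^t e^{-G(r)}\frac{h_1}{H}(X_r)\dd r\ge1\Big\}\wedge\rho,
 \qquad G(t)=\int_0^t\frac{h_1-h_0}{H}(X_r)\dd r,
\end{equation}
where $\rho$ is the first zero of $H(X)$. The authors expected their result to extend to more general Markov processes under further conditions. We show that no condition on the process is needed, and that the densities can be dispensed with.\smallskip

Let $Ug(x)=\E^x\int_0^\infty e^{-t}g(X_t)\dd t$. The generator acts on $f=Ug$, for $g$ bounded and Borel, by $\mathcal Af=f-g$. A \emph{solution of the Poisson equation} is a finite non-negative measure $\nu$ with $\nu(\mathcal Af)=\mu_1(f)-\mu_0(f)$ for all such $f$, that is,
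\begin{equation}\label{eq:P}
 (\mu_0+\nu)U=\nu+\mu_1U .
\end{equation}
If there is a solution, then there is a least one (Lemma~\ref{lem:least}). We denote it by $\nu$ and put
\[
 \eta:=\mu_0+\nu,\qquad \mu:=\tfrac12(\mu_0+\mu_1),\qquad h_i:=\frac{\d\mu_i}{\d\mu},
\]
with Borel versions satisfying $h_i\ge0$ and $h_0+h_1=2$.

The clock $\d r$ in \eqref{eq:DGPR} is replaced by the Revuz functional of $\mu$. This is the unique additive functional $K$ (Proposition~\ref{prop:K}) such that
\[
 \eta U_K=\mu,\qquad\text{where}\quad U_Kf(x):=\E^x\int_{[0,\infty)}e^{-t}f(X_t)\,K(\d t).
\]
It satisfies $\mu_1U_K\le\mu$. Hence there is a Borel function $H\colon E\to[0,1]$ with
\begin{equation}\label{eq:H}
 H\mu=(\eta-\mu_1)U_K .
\end{equation}
With the conventions $0/0=0$ and $a/0=\infty$ for $a>0$, set
\[
 A^i(\d t):=\frac{h_i}{H}(X_t)\,K(\d t),\qquad
 \rho:=\inf\Big\{t\ge0:\int_{[0,t]}\frac{K(\d r)}{H(X_r)}=\infty\Big\}.
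\]
On $[0,\rho)$ let $G:=A^1-A^0$, with diffuse part $G^c$. The role of $e^{G(t)}$ is played by
\[
 Z_t:=e^{G^c((0,t])}\prod_{0<r\le t}\big(1+G\{r\}\big).
\]

\begin{theorem}\label{thm:main}
Let $X$ be a Borel right process and let $\mu_0,\mu_1$ be any probability measures on $E$.
\begin{itemize}
\item[(i)] An embedding exists if and only if \eqref{eq:P} has a solution.
\item[(ii)] In that case $Z>0$ on $[0,\rho)$, $\P^{\mu_0}$-a.s., and
\begin{equation}\label{eq:tau}
 \tau:=\inf\Big\{t\in[0,\rho):\ uA^0\{0\}+\int_{(0,t]}\frac{1}{Z_r}\,\frac{h_1}{H}(X_r)\,K(\d r)\ge1\Big\}\wedge\rho
\end{equation}
is an embedding. If $\mu_0$ charges no semipolar set, then $A^0\{0\}=0$ a.s., so that $\tau$ solves \textup{(SEP)}.
\item[(iii)] We have $\E^{\mu_0}[\tau]=\nu(E)$, and no embedding has a smaller mean.
\end{itemize}
\end{theorem}

Part (i) is close to Rost's theorem and to the linear programming formulation of optimal stopping \cite{CS02}. The main content is (ii), in which nothing is assumed about $\mu_1$. The condition on $\mu_0$ cannot be weakened by choosing another construction:

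\begin{corollary}\label{cor:sharp}
\begin{itemize}
\item[(i)] If $(\mu_0-\mu_1)^+$ charges no semipolar set, then \textup{(SEP)} is solvable if and only if \eqref{eq:P} is.
\item[(ii)] The law $\mu_0$ charges no semipolar set if and only if, for every $\mu_1$ for which \eqref{eq:P} is solvable, \textup{(SEP)} has a solution with mean $\nu(E)$.
\end{itemize}
\end{corollary}

If $X$ has no invariant probability measure, then every embedding has mean $\nu(E)$, so the requirement on the mean in (ii) is automatic.

\subsection{L\'evy Processes}

Let $X$ be a non-constant L\'evy process in $\R^d$ with L\'evy measure $\Pi$ and $\E^0[e^{i\langle\xi,X_t\rangle}]=e^{t\psi(\xi)}$. We first record that \eqref{eq:DGPR} needs neither smoothness nor positivity. In the next statement only, $h_0,h_1,H$ denote Lebesgue densities.

\begin{corollary}\label{cor:dens}
Let $\mu_0,\mu_1$ have arbitrary Borel densities $h_0,h_1$. Then \textup{(SEP)} is solvable if and only if $\psi\widehat H=\widehat{h_1}-\widehat{h_0}$ for some $0\le H\in L^1(\R^d)$. In that case \eqref{eq:DGPR}, with any Borel version of $H$ and with
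\[
 \rho=\inf\Big\{t\ge0:\int_0^t\frac{h_0+h_1}{H}(X_r)\dd r=\infty\Big\},
\]
is a solution with mean $\int H(x)\dd x$.
\end{corollary}

Under the assumptions of \cite{DGPR19}, this $\rho$ is the first zero of $H(X)$, by the regularity of $H$ proved there. Their condition $\widehat H\in L^1$ is not necessary in general. For a standard Poisson process with $h_0=\one_{[0,1]}$ and $h_1=\one_{[1,2]}$ one has $H=h_0$.\smallskip

To treat arbitrary measures we divide the non-constant L\'evy processes into three classes.

\begin{definition}
The process $X$ is of type
\begin{itemize}
\item[P] if it is a compound Poisson process,
\item[N] if it has a Gaussian part or $\Pi(\R^d)=\infty$,
\item[L] if $c:=\Pi(\R^d)<\infty$ and $X$ moves with constant velocity $b\ne0$ between its jumps.
\end{itemize}
\end{definition}

For any Borel right process, call a Borel set $B$ \emph{sparse} if the function
\[
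 n_B(x):=\E^x\sum_{t>0}e^{-t}\one_B(X_t)
\]
is bounded.

\begin{theorem}\label{thm:levy}
Let $\mu_0,\mu_1$ be any probability measures on $\R^d$. Then \textup{(SEP)} is solvable if and only if $(\widehat{\mu_1}-\widehat{\mu_0})/\psi$ extends from $\{\psi\ne0\}$ to a continuous positive definite function $\widehat\nu$, and the following holds.
\begin{itemize}
\item For type \textup{P} there is no further condition.
\item For type \textup{N},
\begin{equation}\label{eq:flux}
 \mu_1(B)\le(\mu_0+\nu-\mu_1)(n_B)\quad\text{for all sparse }B\subset\{h_0>h_1\}.
\end{equation}
\item For type \textup{L}, there is a Borel function $\ell\colon\R^d\to[0,\infty]$ with
\begin{equation}\label{eq:line}
\begin{aligned}
 \nu_\ell&:=\int\mu_0(\d x)\int_0^{\ell(x)}e^{-ct}\delta_{x+bt}\dd t\le\nu,\\
 \beta_\ell&:=\int_{\{\ell<\infty\}}\mu_0(\d x)\,e^{-c\ell(x)}\delta_{x+b\ell(x)}\le\mu_1 .
\end{aligned}
\end{equation}
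\end{itemize}
Every solution has mean $\widehat\nu(0)$.
\end{theorem}

The right-hand side of \eqref{eq:flux} is the expected number of visits to $B$ during $(0,T]$, for any embedding $T$. A non-randomized embedding cannot stop on $\{h_0>h_1\}$ at time zero, so these visits have to supply all of $\mu_1(B)$.

\begin{example}
Type N: Suppose that semipolar sets are polar, as for Brownian motion. Then \eqref{eq:flux} says that $\mu_1$ charges no polar subset of $\{h_0>h_1\}$. Given \eqref{eq:P}, this is the condition on polar sets found in \cite{Fal83,FF91} for transient processes.

Type L: Let $X_t=X_0+t$, $\mu_0=\sum_{j=1}^np_j\delta_{-j}$ and $\mu_1=\frac12(\delta_0+\delta_1)$. Then \eqref{eq:P} is solvable and \eqref{eq:flux} holds. However, (SEP) is solvable only if some of the $p_j$ add up to $\frac12$. A combinatorial condition such as \eqref{eq:line} is therefore unavoidable. For general Markov processes we claim no criterion for (SEP) when $(\mu_0-\mu_1)^+$ charges a semipolar set.
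\end{example}

\subsection{Sketch of the Proof}

Necessity follows from Dynkin's formula, since the occupation measure of an embedding solves \eqref{eq:P}. For sufficiency we keep an idea of \cite{DGPR19}: $\tau$ is the time at which the solution of the linear equation
\begin{equation}\label{eq:Delta}
 \Delta_t=uA^0\{0\}+\int_{(0,t]}(1-\Delta_{r-})\,A^0(\d r)+\int_{(0,t]}\Delta_{r-}\,A^1(\d r),\qquad t<\rho,
\end{equation}
reaches $1$. Their proof rests on uniqueness for a Fokker--Planck equation, which requires regularity. Ours has three steps and uses no such equation.

First, killing $X$ at rate $A^1$ gives a randomized embedding with occupation measure $\nu$. Second, the killed process, sampled according to $A^0$, is again distributed according to $\mu_0$, apart from mass that is killed at once. This yields an invariance under deletion of initial pieces of the path. Third, we fix the end of the path and differentiate $\Delta$ with respect to the starting time. The invariance then shows that the process stopped when $\Delta$ reaches $s$ has occupation measure $s\nu$, and this determines the stopped law.

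Additive functionals were used for embeddings in \cite{Mon72,BL92}. The first step is related to the Markovian projection of stopping intensities in \cite{Sok26}.

\section{Preliminaries}

\subsection{Notation and definitions}

We realize $X$ on the space $\Omega$ of right-continuous paths in the Lusin space $E$, with shifts $\theta_t$ and the usual augmented filtration $(\mathcal F_t)$; see \cite{Sha88}. For a finite measure $\beta$ we write $\P^\beta=\int\P^x\beta(\d x)$. The resolvent is $(U^q)_{q>0}$, so $U=U^1$. The measure $\beta U$ determines $\beta$, by the resolvent equation and because $qU^qf\to f$ for bounded continuous $f$. By Blumenthal's law, each event in $\mathcal F_0$ is $\P^\beta$-a.s.\ of the form $\{X_0\in S\}$.

A point $x$ is \emph{irregular} for $B$ if, $\P^x$-a.s., $X$ avoids $B$ during some interval $(0,\varepsilon)$. A nearly Borel set is \emph{thin} if all points are irregular for it. A set is \emph{semipolar} if it is covered by countably many thin sets. In particular, sparse sets are thin. We use two classical facts; see \cite[Section~II.3]{BG68} and, for right processes, \cite{Sha88}.
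\begin{itemize}
\item[(S1)] The points of a Borel set $B$ which are irregular for $B$ form a semipolar set.
\item[(S2)] A semipolar set is covered by countably many nearly Borel sets $B$ with $n_B$ bounded. Hence, given a finite measure, it is covered by countably many sparse sets and a null set.
\end{itemize}

Call $\Omega'\subset\Omega$ \emph{stable} if $\theta_t\Omega'\subset\Omega'$ for all $t$. An \emph{additive functional} is a locally finite random measure $K$ on $[0,\infty)$, given on a stable set $\Omega_K$, such that $K_t:=K([0,t))$ is adapted and $K_{r+t}=K_r+K_t\circ\theta_r$. Atoms are allowed, also at $0$. We say that $K$ is \emph{defined under} $\beta$ if $\P^\beta(\Omega_K^c)=0$.

The strong Markov property will be used in the form
\begin{equation}\label{eq:markov}
 \E^\beta\int Y_t\,F\circ\theta_t\,\kappa(\d t)=\E^\beta\int Y_t\,\E^{X_t}[F]\,\kappa(\d t).
\end{equation}
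Here $Y\ge0$ is optional, $F\ge0$ is measurable and $\kappa$ is an adapted, locally finite random measure.

\subsection{Additive functionals}

The next result is a form of the Revuz correspondence. It goes back to Az\'ema \cite{Aze73}; see also \cite{BB01,FG03}. We give a direct proof of the version we need. It combines Meyer's approximate Laplacians with convex combinations as in \cite{CS06}.

\begin{proposition}\label{prop:K}
Let $\eta$ be a finite measure, let $\mathcal M$ be the set of finite measures $\beta$ with $\beta U\le\eta U$, and let $\mu\in\mathcal M$.
\begin{itemize}
\item[(i)] There is an additive functional $K$, defined under $\eta$, with $\eta U_K=\mu$. For every $\beta\in\mathcal M$ it is defined under $\beta$, is $\P^\beta$-a.s.\ unique, and satisfies $\beta U_K\le\mu$.
\item[(ii)] There is a Borel function $k\ge0$ with $K\{t\}=k(X_t)$ for all $t$, $\P^\beta$-a.s.\ for every $\beta\in\mathcal M$. The set $\{k>0\}$ is semipolar up to a $\mu$-null set.
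\end{itemize}
\end{proposition}

\begin{proof}
Let $m=\eta U$, and let $\zeta$ be an independent exponential time of mean $1$. On $\{t<\zeta\}$ we let $\theta_t$ replace $\zeta$ by $\zeta-t$.\smallskip

\textbf{Construction.} For $q\in\mathbb N$ let $a_q\colon E\to[0,q]$ be a density of $q\mu U^{q+1}$ with respect to $m$. The resolvent equation gives $(a_qm)U=\mu U-\mu U^{q+1}\le m$. Hence
\begin{equation}\label{eq:L2}
 \E^\eta\Big(\int_0^\zeta a_q(X_t)\dd t\Big)^2=2m(a_qUa_q)\le2m(a_q)\le2\mu(E).
\end{equation}
Countably many $L^2$-bounded sequences admit forward convex combinations, with common weights, that converge a.s. This follows from weak compactness and Mazur's lemma in a weighted sum of $L^2$-spaces.

Apply this to $\int_0^ta_q(X_r)\dd r$ for rational $t$. By monotonicity, convergence then holds at all $t$ except the discontinuities of the limit. These are covered by countably many bounded random times, at which we apply the same fact again. We obtain $b_n\in\operatorname{conv}\{a_q:q\ge n\}$ such that, $\P^\eta$-a.s.,
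\[
 K_t:=\lim_{n\to\infty}\int_0^tb_n(X_r)\dd r\quad\text{exists and is finite for all }t\ge0 .
\]
The set $\Omega_K$ where this holds is stable, and $K_{r+t}=K_r+K_t\circ\theta_r$ on it. On $\Omega_K$ the measures $b_n(X_t)\dd t$ converge vaguely to the measure $\kappa$ given by $\kappa([0,t])=K_{t+}$.\smallskip

\textbf{Identification.} For bounded continuous $f\ge0$ let $F_p=\int_0^\infty pe^{-pr}f(X_r)\dd r$. The map $t\mapsto F_p\circ\theta_t$ is bounded and continuous, and
\[
 \E^\eta\int_0^\zeta F_p\circ\theta_t\,a_q(X_t)\dd t=\E^\mu\int_0^\infty qe^{-(q+1)t}F_p\circ\theta_t\dd t\longrightarrow\E^\mu[F_p]\qquad(q\to\infty).
\]
Almost surely $\zeta$ is not an atom of $\kappa$, and \eqref{eq:L2} gives uniform integrability. Therefore $\E^\eta\int e^{-t}F_p\circ\theta_t\,\kappa(\d t)=\E^\mu[F_p]$. Letting $p\to\infty$ we get $\E^\eta\int e^{-t}f(X_t)\kappa(\d t)=\mu(f)$. By \eqref{eq:markov},
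\begin{equation}\label{eq:palm}
 \E^\eta\int_{[0,\zeta)}F\circ\theta_t\,\kappa(\d t)=\E^\mu[F]
\end{equation}
for every $F\ge0$ depending on the path and on $\zeta$. In particular, a stable set of full $\P^\eta$-measure has full $\P^\mu$-measure. As $\mu\in\mathcal M$ was arbitrary, it has full $\P^\beta$-measure for all $\beta\in\mathcal M$.

For such $\beta$, the inequality $\beta U\le\eta U$ gives
\[
 \E^\beta\int_0^\zeta F_p\circ\theta_t\,b_n(X_t)\dd t\le\E^\eta\int_0^\zeta F_p\circ\theta_t\,b_n(X_t)\dd t .
\]
Fatou's lemma, first in $n$ and then in $p$, yields $\E^\beta\int e^{-t}f(X_t)\kappa(\d t)\le\mu(f)$.\smallskip

\textbf{Left-continuity.} For rational $a>0$ let $\sigma=\sup\{t\le\zeta:K_\zeta-K_t>a\}$, with $\sup\emptyset=0$. Then $\sigma\circ\theta_t=(\sigma-t)^+$ for $t<\zeta$. Thus, for $\varepsilon\ge0$,
\[
 \E^\eta\int_0^{(\sigma-\varepsilon)^+}a_q(X_t)\dd t=\int a_q(x)\P^x(\sigma>\varepsilon)\,m(\d x)=\int_0^\infty qe^{-qt}\,\P^\mu(\sigma>\varepsilon+t)\dd t .
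\]
It follows that $\E^\eta[K_{(\sigma-\varepsilon)^+}]=\P^\mu(\sigma>\varepsilon)$. Letting $\varepsilon\downarrow0$ shows that $K_{\sigma-}=K_\sigma$ a.s.\ on $\{\sigma>0\}$. Every $t\in(0,\zeta)$ with $K_{t-}<K_t$ equals $\sigma$ for some rational $a$. Hence $t\mapsto K_t$ is a.s.\ left-continuous.

We shrink $\Omega_K$ to the stable set where this holds. There $K_t=\kappa([0,t))$, so $K:=\kappa$ is an additive functional. This proves (i) except for uniqueness.\smallskip

\textbf{Uniqueness.} Suppose that also $\eta U_{K'}=\mu$, so that $K'$ satisfies \eqref{eq:palm}. Put $D_t=(K-K')([t,\zeta))$ and $\varphi(x)=\sqrt{1+x^2}$. The chain rule gives
\[
 \varphi(D_0)-1=\int_{[0,\zeta)}F\circ\theta_t\,(K-K')(\d t),\qquad F=\int_0^1\varphi'\big(rD_0+(1-r)D_{0+}\big)\dd r .
\]
As $F$ is bounded, the right-hand side has $\P^\eta$-integral zero by \eqref{eq:palm}. So $D_0=0$ a.s. Since $\zeta$ is independent of the path, $K=K'$ on a stable set of full measure.\smallskip

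\textbf{Atoms.} Off $\Omega_K$ define $K_t$ as an upper limit, and let $k(x)=\E^x[K_{0+}]$. By Blumenthal's law and the strong Markov property, the optional processes $K\{t\}$ and $k(X_t)$ agree a.s.\ at each finite stopping time. By the section theorem they are indistinguishable. Consequently, under $\P^\mu$, the visits to $\{k>1/n\}$ form a locally finite set. So $\mu$-a.e.\ point is irregular for $\{k>1/n\}$, and (S1) completes the proof.
\end{proof}

\section{Proofs}

Section~\ref{sec:poisson} relates the Poisson equation to occupation measures. Section~\ref{sec:nec} contains all necessity statements. In Section~\ref{sec:suf} we prove that \eqref{eq:tau} is an embedding, and in Section~\ref{sec:sufLevy} we complete the results on L\'evy processes.

\subsection{The Poisson Equation}\label{sec:poisson}

\begin{lemma}\label{lem:least}
If \eqref{eq:P} has a solution, then it has a least one. The solution is unique if $X$ has no invariant probability measure.

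For a non-constant L\'evy process, \eqref{eq:P} is solvable if and only if $(\widehat{\mu_1}-\widehat{\mu_0})/\psi$ extends to a continuous positive definite function. The solution is then unique, and this function is its Fourier transform.
\end{lemma}

\begin{proof}
The difference $\lambda=\nu-\nu'$ of two solutions satisfies $\lambda U=\lambda$. Hence $\lambda^+U\ge\lambda^+$, with equality because the masses agree. So $\lambda^+$ and $\lambda^-$ are invariant, and $\nu\wedge\nu'=\nu-\lambda^+$ is a solution. We can therefore choose a decreasing sequence of solutions whose masses tend to the infimum. Its limit is a solution of least mass. It equals its minimum with any other solution, so it is the least one.

For a L\'evy process $\widehat{\beta U}=\widehat\beta/(1-\psi)$, so \eqref{eq:P} reads $\psi\widehat\nu=\widehat{\mu_1}-\widehat{\mu_0}$. The set $\{\psi=0\}$ is a proper closed subgroup of $\R^d$ and is therefore nowhere dense. The claim follows from Bochner's theorem.
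\end{proof}

For a randomized stopping time $T$ let $\nu_T(f)=\E^{\mu_0}\int_0^Tf(X_t)\dd t$ be its occupation measure.

\begin{lemma}\label{lem:dynkin}
Let $\E^{\mu_0}[T]<\infty$ and let $\beta$ be the law of $X_T$. Let $L$ be an additive functional defined under $\mu_0+\nu_T+\beta$, with $(\mu_0+\nu_T)U_L1<\infty$. Then, for bounded $f\ge0$,
\begin{equation}\label{eq:dynkin}
 \E^{\mu_0}\int_{[0,T)}f(X_t)\,L(\d t)=(\mu_0+\nu_T-\beta)U_Lf .
\end{equation}
In particular, $T$ is an embedding if and only if $\nu_T$ solves \eqref{eq:P}. In that case, for sparse $B$,
\begin{equation}\label{eq:visits}
 \E^{\mu_0}\#\{t\in(0,T]:X_t\in B\}=(\mu_0+\nu_T-\mu_1)(n_B).
\end{equation}
\end{lemma}

\begin{proof}
By the Markov property and Fubini's theorem,
\[
 \nu_TU_Lf=\E^{\mu_0}\int_0^T\!\!\int_{[r,\infty)}e^{r-t}f(X_t)\,L(\d t)\dd r=\E^{\mu_0}\int\big(e^{t\wedge T}-1\big)e^{-t}f(X_t)\,L(\d t).
\]
Splitting the integral at $T$ and using the strong Markov property gives \eqref{eq:dynkin}. For $L(\d t)=\d t$ it reads $(\mu_0+\nu_T)U=\nu_T+\beta U$. As $\beta U$ determines $\beta$, the second claim follows.

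For \eqref{eq:visits} take $L=\sum_{t\ge0}\one_B(X_t)\delta_t$, so that $U_L1=\one_B+n_B$. Then use $\nu_T(B)=0$ and
\begin{equation}\label{eq:count}
 \#\{t\in[0,T):X_t\in B\}+\one_B(X_T)=\one_B(X_0)+\#\{t\in(0,T]:X_t\in B\}.
\end{equation}
\end{proof}

\subsection{Necessity of Conditions}\label{sec:nec}

By Lemma~\ref{lem:dynkin}, an embedding $T$ provides the solution $\nu_T\ge\nu$ of \eqref{eq:P}. This proves necessity in Theorem~\ref{thm:main}(i). It also shows that $\E^{\mu_0}[T]\ge\nu(E)$, with equality only if $\nu_T=\nu$.

\begin{lemma}\label{lem:flux}
Let $X$ be any Borel right process. If \textup{(SEP)} has a solution $T$ with $\nu_T=\nu$, then \eqref{eq:flux} holds.
\end{lemma}

\begin{proof}
Write $\{T=0\}=\{X_0\in S\}$ a.s. Then $\mu_0|_S\le\mu_1$, so $\mu_0(S\cap\{h_0>h_1\})=0$. For sparse $B\subset\{h_0>h_1\}$ we therefore have $\mu_1(B)=\P^{\mu_0}(X_T\in B,\,T>0)$. Now apply \eqref{eq:visits}.
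\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}(ii) (necessity of the condition on $\mu_0$)]
Suppose that $\mu_0$ charges a semipolar set. By (S2) it charges a sparse set $B$. If $X_0\in B$, let $T$ be an independent exponential time of rate $q$ with probability $\frac12$. In all other cases let $T=0$. Let $\mu_1$ be the law of $X_T$.

Then \eqref{eq:P} is solvable and $\mu_1|_B=\frac12\mu_0|_B$, so we may assume $B\subset\{h_0>h_1\}$. By $\nu\le\nu_T$ and \eqref{eq:visits}, the right-hand side of \eqref{eq:flux} is at most $\E^{\mu_0}\sum_{t>0}e^{-qt}\one_B(X_t)$. This tends to $0$ as $q\to\infty$. So \eqref{eq:flux} fails for large $q$, and Lemma~\ref{lem:flux} excludes a solution with mean $\nu(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy} (necessity)]
Let $T$ solve (SEP). Lemmas~\ref{lem:least} and~\ref{lem:dynkin} give the Fourier condition and $\nu_T=\nu$. Hence $\E^{\mu_0}[T]=\widehat\nu(0)$, and \eqref{eq:flux} holds by Lemma~\ref{lem:flux}.

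For type L let $J$ be the first jump time. Choose a version of $T$ that is a stopping time of the uncompleted right-continuous filtration. Let $\ell(x)$ be its value on the path $t\mapsto x+bt$. The process follows such a path on $[0,J)$, so $T\wedge J=\ell(X_0)\wedge J$. Therefore $\nu_\ell=\nu_{T\wedge J}\le\nu$ and $\beta_\ell=\P^{\mu_0}(X_T\in\cdot\,,\,T<J)\le\mu_1$.
\end{proof}

\subsection{Sufficiency of Conditions}\label{sec:suf}

Let $\nu$ be the least solution of \eqref{eq:P}. Then $\mu_0U\le\eta U$ and $\mu_1U\le\eta U$. So Proposition~\ref{prop:K} applies, and $K$, $H$, $A^i$ and $\rho$ are well defined.

For a measure $A$ on $[0,\infty)$ with diffuse part $A^c$, put
\[
 N^A_t:=e^{-A^c([0,t))}\prod_{0\le r<t}\big(1+A\{r\}\big)^{-1},\qquad M^A_t:=N^A_{t+},\qquad T^A:=\inf\{t:N^A_t<u\},
\]
where $N^A_t:=0$ if $A([0,t))=\infty$. Given $A$, the probability of $T^A>t$ is $M^A_t$. If $A$ is locally finite, then
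\begin{equation}\label{eq:exp}
 1-M^A_t=\int_{[0,t]}M^A_r\,A(\d r),\qquad \frac1{M^A_t}-1=\int_{[0,t]}\frac{A(\d r)}{N^A_r}.
\end{equation}
For $A=A^1$ we simply write $N$, $M$ and $T$. Additivity gives
\begin{equation}\label{eq:mult}
 N_{r+t}=N_r\cdot N_t\circ\theta_r,\qquad M_{r+t}=N_r\cdot M_t\circ\theta_r .
\end{equation}

\begin{lemma}\label{lem:kill}
The time $T$ is an embedding with $\nu_T=\nu$. For all Borel $f\ge0$,
\begin{equation}\label{eq:killed}
 \E^{\mu_0}\int M_tf(X_t)\,K(\d t)=\mu(Hf).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $A(\d t)=\frac{h_1}{H+\varepsilon}(X_t)K(\d t)$. By the first identity in \eqref{eq:exp},
\[
 W_\varepsilon f(x):=\E^x\big[e^{-T^A}f(X_{T^A})\big]=\E^x\int e^{-t}f(X_t)M^A_t\,A(\d t).
\]
By \eqref{eq:markov} and the second identity in \eqref{eq:exp}, for bounded $f\ge0$ and $(\eta+\mu_1)$-a.e.\ $x$,
\begin{equation}\label{eq:res}
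 U_AW_\varepsilon f(x)=\E^x\int e^{-t}f(X_t)M^A_t\int_{[0,t]}\frac{A(\d r)}{N^A_r}\,A(\d t)=U_Af(x)-W_\varepsilon f(x).
\end{equation}
Let $\beta=\mu_1/(1+\varepsilon)$. From $\eta U_K=\mu$ and \eqref{eq:H} we get $(\eta-\beta)U_K=\frac{H+\varepsilon}{1+\varepsilon}\mu$, and hence $(\eta-\beta)U_A=\beta$. Integrating \eqref{eq:res} against $\eta-\beta$ gives $\beta W_\varepsilon=\beta-(\eta-\beta)W_\varepsilon$. Thus $\eta W_\varepsilon=\beta$.

As $\varepsilon\downarrow0$ we have $N^A_t\downarrow N_t$ for every $t$, and so $T^A\downarrow T$. Since $X$ is right-continuous,
\[
 \eta W=\mu_1,\qquad\text{where}\quad Wf(x):=\E^x\big[e^{-T}f(X_T)\big].
\]

It remains to remove the discount. Let $Vf(x)=\E^x\int_0^\infty e^{-t}N_tf(X_t)\dd t$. Then $U=V+WU$, so \eqref{eq:P} gives $\nu=\eta V=\mu_0V+\nu V$. By \eqref{eq:mult},
\[
 V^nf(x)=\E^x\int_0^\infty\frac{t^{n-1}}{(n-1)!}e^{-t}N_tf(X_t)\dd t .
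\]
Iterating, we find $\nu\ge\sum_{n\ge1}\mu_0V^n=\nu_T$. In particular $T$ has finite mean.

Write $1=e^{-T}+\int_0^Te^{-(T-t)}\dd t$ and use \eqref{eq:mult} again. This shows that $X_T$ has law $(\mu_0+\nu_T)W\le\eta W=\mu_1$. Both are probability measures, so they are equal. By Lemma~\ref{lem:dynkin}, $\nu_T$ solves \eqref{eq:P}, and minimality gives $\nu_T=\nu$. Finally, \eqref{eq:killed} is \eqref{eq:dynkin} with $L=K$.
\end{proof}

\begin{lemma}\label{lem:rho}
$\P^{\mu_0}$-a.s.\ we have $\{t:M_t>0\}=[0,\rho)$. Moreover, $\P^x(\rho=0)=1$ for $\mu$-a.e.\ $x\in\{H=0\}$.
\end{lemma}

\begin{proof}
If $t<\rho$, then $A^1$ is finite on a neighborhood of $[0,t]$, so $M_t>0$. By \eqref{eq:killed}, the measure $M_tK(\d t)$ a.s.\ does not charge $\{t:H(X_t)=0\}$, and $\E^{\mu_0}\int M_tH(X_t)^{-1}K(\d t)\le1$. As $M$ is right-continuous and non-increasing, $M_t>0$ implies $t<\rho$.

For the second claim let $\kappa(\d t)=\one_{\{H=0\}}(X_t)K(\d t)$. As for any measure on the line, $\kappa$-a.e.\ $t$ satisfies $\kappa([t,t+\varepsilon))>0$ for all $\varepsilon>0$. For such $t$ we have $\rho\circ\theta_t=0$. Hence \eqref{eq:palm} gives $\P^\mu(H(X_0)=0,\,\rho>0)=0$.
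\end{proof}

We now come to the invariance property. Consider triples $w=(\omega,u,t)$ with $\omega\in\Omega_K$, $u\in[0,1)$ and $0\le t<\rho(\omega)$. Define a measure on these triples by
\[
 \Q(F):=\E^{\mu_0}\int_0^\rho M_t\,F(\omega,u,t)\dd t .
\]
A process is regarded as a function of $w$ by evaluating it at $t$. A function $f$ on $E$ is identified with $f(X_t)$. By the last two lemmas $\Q(f)=\nu(f)$, so $\Q$ is finite. For $r\in[0,t]$ and $v\in[0,1)$ let
\[
 w_{r,v}:=(\theta_r\omega,v,t-r).
\]
This deletes an initial piece of the path and leaves the end point $X_t$ unchanged. On $[0,\rho)$ put
\[
 C(\d r):=\frac{A^0(\d r)}{1+A^1\{r\}},\qquad\text{so that}\qquad N_r\,C(\d r)=M_r\,A^0(\d r).
\]

\begin{lemma}\label{lem:inv}
For every measurable $F\ge0$,
\begin{equation}\label{eq:inv}
 \Q\Big(\int_{[0,t]}\int_0^1F(w_{r,v})\dd v\,C(\d r)\Big)=\Q(F).
\end{equation}
Moreover, $\P^{\mu_0}$-a.s.\ on $\{\rho>0\}$, we have $C\{0\}\le1$ and $C\{r\}<1$ for all $r\in(0,\rho)$.
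\end{lemma}

\begin{proof}
Let $g(x)=\E^x\int_0^\rho M_tF(\omega,u,t)\dd t$. For $r<\rho$ we have $\rho=r+\rho\circ\theta_r$. By \eqref{eq:mult}, \eqref{eq:markov} and \eqref{eq:killed}, the left-hand side of \eqref{eq:inv} equals
\[
 \E^{\mu_0}\int_{[0,\rho)}N_r\,g(X_r)\,C(\d r)=\E^{\mu_0}\int_{[0,\rho)}M_r\,g(X_r)\,A^0(\d r)=\mu_0\big(g\one_{\{H>0\}}\big).
\]
By Lemma~\ref{lem:rho}, $g=0$ holds $\mu_0$-a.e.\ on $\{H=0\}$. So the last expression is $\mu_0(g)=\Q(F)$.

For $F=\one_{\{C\{0\}\ge1\}}$ the identity reads
\[
 \Q\Big(\sum_{0\le r\le t}C\{r\}\one_{\{C\{r\}\ge1\}}\Big)=\Q\big(C\{0\}\ge1\big)<\infty .
\]
The term $r=0$ alone contributes at least the right-hand side. Hence, $\Q$-a.e., the other terms vanish and $C\{0\}\le1$. As $M>0$ on $[0,\rho)$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (sufficiency)]
We consider only triples with $C\{0\}\le1$ and $C\{r\}<1$ for $0<r\le t$. They have full $\Q$-measure, and this property passes from $w$ to $w_{r,v}$. Let
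\[
 R_t:=e^{-C^c((0,t])}\prod_{0<r\le t}\big(1-C\{r\}\big)>0 .
\]
Since $1+G\{r\}=(1+A^1\{r\})(1-C\{r\})$, we have $Z_t=R_tM_0/M_t>0$.\smallskip

\textbf{The linear equation.} By variation of constants, the unique solution of \eqref{eq:Delta} satisfies
\begin{equation}\label{eq:voc}
 \frac{\Delta_t}{Z_t}=uA^0\{0\}+\int_{(0,t]}\frac{A^0(\d r)}{Z_r},\qquad
 \frac{1-\Delta_t}{Z_t}=1-uA^0\{0\}-\int_{(0,t]}\frac{A^1(\d r)}{Z_r}.
\end{equation}
Thus $0\le\Delta<1$ on $[0,\tau)$ and $\Delta\ge1$ on $[\tau,\rho)$. By \eqref{eq:Delta}, $\Delta$ is non-decreasing on $[0,\tau)$. For $s\in(0,1]$ let
\[
 \delta(s):=\inf\{t<\rho:\Delta_t\ge s\}\wedge\rho .
\]
This is a randomized stopping time, $\delta(1)=\tau$, and $\{t<\rho:\Delta_t<s\}=[0,\delta(s))$. Consequently
\begin{equation}\label{eq:occ}
 \nu_{\delta(s)}(f)=\Q\big(f\,\one_{\{\Delta<s\}}/M\big).
\end{equation}

\textbf{Varying the starting time.} Fix $w=(\omega,u,t)$. On $[0,t]\times[0,1)$ consider
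\[
 \pi_w(\d r,\d v):=\frac{R_t}{R_r}\,C(\d r)\dd v,\qquad
 I_{r,v}:=\big((r,t]\times[0,1)\big)\cup\big(\{r\}\times[0,v)\big).
\]
Since $\int_{(0,t]}R_r^{-1}C(\d r)=R_t^{-1}-1$,
\[
 \Gamma(w):=\pi_w(I_{0,u})=1-R_t\big(1-uC\{0\}\big)<1 .
\]
By \eqref{eq:mult} we have $M(w_{r,v})=M_t/N_r$. Hence
\[
 \frac{Z_t}{Z_r}\,A^0(\d r)\dd v=\frac{R_t}{R_r}\frac{N_r}{M_t}\,C(\d r)\dd v=\frac{\pi_w(\d r,\d v)}{M(w_{r,v})}.
\]
Additivity and \eqref{eq:voc} now give
\begin{equation}\label{eq:trunc}
 \Gamma(w_{r,v})=\pi_w(I_{r,v}),\qquad \Delta(w_{r,v})=\int_{I_{r,v}}\frac{\pi_w(\d r',\d v')}{M(w_{r',v'})}.
\end{equation}
In particular $\Delta\ge\Gamma$, because $M\le1$. Therefore
\[
 \Psi:=\frac{(s-\Delta)^+}{1-\Gamma}\quad\text{satisfies}\quad0\le\Psi\le1 .
\]

The sets $I_{r,v}$ are the initial segments of the lexicographic order in which $r$ decreases and $v$ increases. The measure $\pi_w$ has no atoms. So the coordinate $\gamma=\pi_w(I_{r,v})$ identifies $(I_{0,u},\pi_w)$, up to null sets, with $[0,\Gamma(w)]$ and Lebesgue measure. By \eqref{eq:trunc}, in this coordinate $\Gamma=\gamma$, and $\Delta$ is absolutely continuous with derivative $1/M$ and initial value $0$. Thus $\Psi$ has initial value $s$ and derivative $(\Psi-\one_{\{\Delta<s\}}/M)/(1-\gamma)$. Writing
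\[
 \Lambda F(w):=\int_{I_{0,u}}\frac{F}{1-\Gamma}(w_{r,v})\,\pi_w(\d r,\d v),
\]
we obtain the pathwise identity
\begin{equation}\label{eq:path}
 \Psi+\Lambda\big(\one_{\{\Delta<s\}}/M\big)=s+\Lambda\Psi .
\end{equation}

\textbf{Invariance of \boldmath$\Q$ under \boldmath$\Lambda$.} Let $F\ge0$ be bounded. As $R(w_{r,v})=R_t/R_r$, applying \eqref{eq:inv} to $RF$ gives
\[
 \Q\Big(\int_{[0,t]\times[0,1)}F(w_{r,v})\dd\pi_w\Big)=\Q(RF).
\]
The complement of $I_{0,u}$ is $\{0\}\times[u,1)$. It contributes $\Q(uC\{0\}RF)$, because
\[
 \int_0^1\!\!\int_u^1F(\omega,v,t)\dd v\dd u=\int_0^1vF(\omega,v,t)\dd v .
\]
Subtracting, we find
\[
 \Q\Big(\int_{I_{0,u}}F(w_{r,v})\dd\pi_w\Big)=\Q\big((1-\Gamma)F\big).
\]
By monotone convergence this holds for all $F\ge0$. Replacing $F$ by $F/(1-\Gamma)$ yields $\Q(\Lambda F)=\Q(F)$.\smallskip

\textbf{Conclusion.} Let $f\ge0$ be a bounded Borel function on $E$. Then $f\Lambda F=\Lambda(fF)$, since $w$ and $w_{r,v}$ have the same end point. Multiply \eqref{eq:path} by $f$ and integrate with respect to $\Q$. The finite term $\Q(f\Psi)$ appears on both sides and cancels. In view of \eqref{eq:occ}, what remains is
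\[
 \nu_{\delta(s)}(f)=s\,\Q(f)=s\,\nu(f).
\]
The measure $s\nu$ solves the Poisson equation with target $(1-s)\mu_0+s\mu_1$. By Lemma~\ref{lem:dynkin}, this target is the law of $X_{\delta(s)}$. For $s=1$ we see that $\tau$ is an embedding with mean $\nu(E)$. By Section~\ref{sec:nec}, no embedding has a smaller mean.

Finally, suppose that $\mu_0$ charges no semipolar set. Proposition~\ref{prop:K}(ii) gives $K\{0\}=k(X_0)=0$, $\P^{\mu_0}$-a.s. Hence $A^0\{0\}=0$, and $\tau$ does not depend on $u$.
\end{proof}

\begin{remark}
The proof gives more than was stated. The increasing family $(\delta(s))_{0<s\le1}$ embeds the whole linear interpolation between $\mu_0$ and $\mu_1$, as it does in the smooth case of \cite{DGPR19}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:sharp} (sufficiency)]
For (ii) this is contained in Theorem~\ref{thm:main}. For (i) let $D=\{h_0>h_1\}$ and $p=\mu_0(D)$. If $p=0$, then $\mu_0=\mu_1$ and we stop at once. Otherwise we stop at once when $X_0\notin D$. It remains to solve (SEP) for
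\begin{equation}\label{eq:reduce}
 \mu_0'=p^{-1}\mu_0|_D,\qquad \mu_1'=p^{-1}\big(\mu_1-\mu_0|_{D^c}\big).
\end{equation}
These are probability measures, and $\nu/p$ solves their Poisson equation. The measure $\mu_0'$ is equivalent to $(\mu_0-\mu_1)^+$, so Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\subsection{Sufficiency of Conditions for L\'evy Processes}\label{sec:sufLevy}

\begin{proof}[Proof of Corollary~\ref{cor:dens}]
Under $\P^{\mu_0}$ each $X_t$ has a density, and hence so does the occupation measure of an embedding. Necessity follows from Lemmas~\ref{lem:least} and~\ref{lem:dynkin}.

Conversely, $\nu=H\dd x$ is the unique solution of \eqref{eq:P}. Let $m=\eta U$, which is absolutely continuous. Translations are continuous in $L^1$, so $q\mu U^q\to\mu$ in total variation. Hence $\mu\ll\mu U\le m$. By uniqueness, $K(\d t)=\frac{\d\mu}{\d m}(X_t)\dd t$. The function defined by \eqref{eq:H} is then $\d\nu/\d m$, so that
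\[
 A^i(\d t)=\frac{\d\mu_i/\d m}{\d\nu/\d m}(X_t)\dd t .
\]
This ratio agrees $m$-a.e.\ with the ratio of the Lebesgue densities, and $X$ spends no time in $m$-null sets. As $K$ has no atoms, \eqref{eq:tau} reduces to \eqref{eq:DGPR}.
\end{proof}

For type N we replace $u$ by randomness taken from the path near time zero. For Brownian motion this idea goes back to Hall (see \cite[Section~3.4]{Obl04}); compare also \cite{BNS22}. The resulting stopping time is less explicit than \eqref{eq:tau}.

\begin{proof}[Proof of Theorem~\ref{thm:levy} (sufficiency)]
By Lemma~\ref{lem:least}, $\nu$ is the unique solution of \eqref{eq:P}.\smallskip

\textbf{Type P.} The process stays at its starting point for a positive time, so only the empty set is semipolar. Theorem~\ref{thm:main} applies.\smallskip

\textbf{Type L.} Let $J$ be the first jump time and $S=\ell(X_0)\wedge J$. Then $\nu_S=\nu_\ell$, and $X_S$ has law $\beta_\ell+\nu_\ell*\Pi$. By \eqref{eq:line} and Lemma~\ref{lem:dynkin}, $\nu-\nu_\ell$ solves the Poisson equation for the pair $(\nu_\ell*\Pi,\ \mu_1-\beta_\ell)$. These are non-negative measures of equal mass. If that mass is zero, then $S$ solves (SEP).

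Otherwise, note that $X$ follows any bounded segment of direction $b$ from its starting point with positive probability. So a sparse set meets each line of direction $b$ in a countable set. By Fubini's theorem and (S2), $\nu_\ell*\Pi$ charges no semipolar set. Theorem~\ref{thm:main} gives a solution $\tau'$ of (SEP) for the normalized pair. Stop at $S$ if $\ell(X_0)<J$, and at $J+\tau'\circ\theta_J$ otherwise. This solves (SEP) for $\mu_0,\mu_1$.\smallskip

\textbf{Type N.} Passing to \eqref{eq:reduce} divides both sides of \eqref{eq:flux} by $p$. So we may assume that $h_0>h_1$ holds $\mu_0$-a.e. Let $\tau$ be the embedding \eqref{eq:tau}.

We first show that $\tau>0$ a.s. Write $\{\rho=0\}=\{X_0\in S\}$ a.s. Then $\mu_0|_S\le\mu_1$, and hence $\mu_0(S)=0$. Next let $B\subset\{h_0>h_1\}\cap\{k>0\}$ be sparse. By \eqref{eq:flux}, \eqref{eq:visits} and \eqref{eq:count}, followed by \eqref{eq:dynkin} with $L=K$,
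\[
 \mu_0(B)\le\E^{\mu_0}\#\{t\in[0,\tau):X_t\in B\}=\E^{\mu_0}\int_{[0,\tau)}\frac{\one_B}{k}(X_t)\,K(\d t)=\int_B\frac Hk\dd\mu .
\]
By Proposition~\ref{prop:K}(ii) and (S2), it follows that $kh_0\le H$, $\mu_0$-a.e. Thus $\Delta_0\le u<1$. Since $\Delta$ is right-continuous, $\tau>0$ a.s.

Let $t_n=1/n$. There is a real functional $\chi_n$ of the path on $[t_{n+1},t_n]$ whose conditional law given $X_{t_n}$ has no atoms:
\begin{itemize}
\item If $X$ has a Gaussian part, take a non-degenerate coordinate of it. Let $\chi_n$ be the difference of its increments over the two halves of the interval. This is independent of $X_{t_n}$.
\item Otherwise $\Pi$ is infinite. Let $\chi_n$ be the first time in the interval at which a jump of maximal modulus occurs. Given $X_{t_{n+1}}$ and the jump sizes, which together determine $X_{t_n}$, the jump times are independent and uniform.
\end{itemize}
By absolute continuity, the conditional law remains atomless after restriction to $\{\tau>t_n\}$. Apply to $\chi_n$ its conditional distribution function, and then the conditional quantile function of $\Delta_{t_n}$, both taken given $X_{t_n}$ and $\tau>t_n$. This yields a Borel function $Y_n$ of $(X_{t_n},\chi_n)$ such that $(X_{t_n},Y_n)$ and $(X_{t_n},\Delta_{t_n})$ have the same law on $\{\tau>t_n\}$. If that event is null, put $Y_n=0$. By the Markov property,
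\begin{equation}\label{eq:swap}
 (\theta_{t_n}\omega,Y_n)\ \text{ and }\ (\theta_{t_n}\omega,\Delta_{t_n})\ \text{ have the same law on }\{\tau>t_n\}.
\end{equation}

Let $\sigma(\omega,y)$ be the time $\delta(1)$ obtained when \eqref{eq:Delta} is started from $y$ instead of $uA^0\{0\}$. Then $\tau=t+\sigma(\theta_t\omega,\Delta_t)$ on $\{\tau>t\}$. Put $\sigma_n=t_n+\sigma(\theta_{t_n}\omega,Y_n)$ and
\[
 \tau_1:=\sigma_1,\qquad \tau_{n+1}:=\begin{cases}\sigma_{n+1}&\text{if }\sigma_{n+1}\le t_n,\\ \tau_n&\text{otherwise.}\end{cases}
\]
These are decreasing $(\mathcal F_t)$-stopping times. Moreover $\tau_n\ge t_n$, and $\tau_n$ is a function of $\theta_{t_{n+1}}\omega$.

We claim that $(\tau_n,X_{\tau_n})$ and $(\tau,X_\tau)$ have the same law on $\{\tau>t_n\}$. For $n=1$ this follows from \eqref{eq:swap}. On $\{\tau>t_{n+1}\}$, \eqref{eq:swap} allows us to replace $Y_{n+1}$ by $\Delta_{t_{n+1}}$ without changing the law. This turns $\tau_{n+1}$ into the time that equals $\tau$ if $\tau\le t_n$, and $\tau_n$ otherwise. The claim follows by induction.

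As $\tau>0$ a.s., the law of $(\tau_n,X_{\tau_n})$ converges to that of $(\tau,X_\tau)$ in total variation. The limit $\tau_\infty=\lim_n\tau_n$ is an $(\mathcal F_t)$-stopping time, and $X_{\tau_n}\to X_{\tau_\infty}$ by right-continuity. Hence $(\tau_\infty,X_{\tau_\infty})$ has the law of $(\tau,X_\tau)$, and $\tau_\infty$ solves (SEP).
\end{proof}

\end{document}
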